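\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\logit}{logit}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bdy}{\hat\beta^{\mathrm{DY}}}
\newcommand{\pto}{\overset{p}{\longrightarrow}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}

\title{Diaconis--Ylvisaker prior penalized likelihood for $p/n\to\kappa\in(0,1)$\\ logistic regression beyond normal covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the covariate distributions for which the proportional asymptotics of the maximum Diaconis--Ylvisaker prior penalized likelihood estimator in logistic regression are valid. Under a small-ball condition, it suffices that quadratic forms in the whitened covariates obey a weak law of large numbers. The covariates may be dependent and need only two moments. The result covers every $\kappa\in(0,1)$, every amount of shrinkage, an intercept, and arbitrary signals and prior modes of bounded strength. The condition on quadratic forms is also necessary if the normal-theory mean squared error is to hold in all submodels. For delocalised signals and linear transformations of independent covariates, the limits are those of the normal case. They extend to maximum likelihood wherever its state equations have a solution. Under a conditional moment assumption on the tested covariates, we also obtain the limits of adjusted $Z$-statistics and penalized likelihood ratio statistics, which completes the proof of a conjecture of Sterzinger and Kosmidis.
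\end{abstract}

\section{Introduction}

\subsection{Logistic regression}

Let $(x_1,y_1),\ldots,(x_n,y_n)$ be independent copies of $(x,y)\in\Rr^p\times\{0,1\}$, where
\begin{equation}\label{eq:model}
\Pr(y=1\mid x)=\zeta'(x^\top\beta_0),\qquad \zeta(t)=\log(1+e^t).
\end{equation}
When $p/n\to\kappa\in(0,1)$ and $x$ is normal, the maximum likelihood (ML) estimate exists asymptotically only below the phase transition curve of \citet{CS}. Penalizing the likelihood by the conjugate prior of \citet{DY} removes that restriction. The resulting maximum Diaconis--Ylvisaker prior penalized likelihood (MDYPL) estimate $\bdy$ is finite whenever the model matrix has full rank \citep{RA}.

\subsection{Normal covariates}

Building on the ML theory of \citet{SC} and \citet{ZSC}, \citet[Theorem~3.1]{SK} show that, for $x\sim\mathrm N(0,n^{-1}I_p)$ and $\psi$ pseudo-Lipschitz of order two,
\begin{equation}\label{eq:SK}
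\frac1p\sum_{j=1}^p\psi(\bdy_j-\mu_*\beta_{0,j},\beta_{0,j})\longrightarrow\E\psi(\sigma_*G,\bar\beta)
\end{equation}
almost surely. Here the entries of $\beta_0$ converge to $\bar\beta$ in empirical distribution and second moment, and $G\sim\mathrm N(0,1)$ is independent of $\bar\beta$. The constants come from scalar state equations, which are assumed to have a nonsingular solution. The same paper derives adjusted $Z$-statistics and penalized likelihood ratio (PLR) statistics, conjectures their limits in models with an intercept, and suggests that sub-Gaussian covariates should suffice.

\citet{KB} establish the existence of solutions for unregularised M-estimators in Gaussian single index models. The strongest result on MDYPL that we know of is due to \citet{S26}. For normal covariates, it gives existence and uniqueness of the solution, the analogue of \eqref{eq:SK} with an intercept and a nonzero prior mode, and adjusted $Z$-statistics. It identifies the rescaling of the PLR statistic but leaves the profile likelihood argument open. It outlines a route to independent sub-Gaussian covariates, and does not cover ML.

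\subsection{Other covariate distributions}

Universality theorems compare a given design with a normal one; see \citet{MS} for empirical risk minimisation and \citet{LS} for block dependent linear models. \citet{Han} treats regularised logistic regression with independent entries and poses universality of the ML estimator as an open question. \citet{Lo} proves a central limit theorem for linear functionals under a Poincar\'e inequality, a uniformly convex loss and a quadratic penalty.

When the linear predictor is not asymptotically normal, the normal theory can fail \citep{ML}. \citet{YLTL} describe predictions as a non-normal mean term plus independent normal noise, conditionally on a conjectured comparison principle. Our equations \eqref{eq:state} have that structure, and we do not claim the structure as new. \citet{ZLTL} also study non-normal empirical risk minimisation with convex regularisation. We have not examined the text of that preprint, and our intermediate result for ridge penalties (Proposition~\ref{prop:ridge}) may overlap with it.

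\subsection{Our contribution}

We establish: 1) the aggregate behaviour of the MDYPL estimator under a small-ball condition and weak concentration of quadratic forms, with no assumption on the state equations (Theorem~\ref{thm:main}); 2) the validity of \eqref{eq:SK}, of its version with an intercept, and of their ML counterparts for a large class of non-normal covariates (Corollary~\ref{cor:scalar}); 3) the necessity of the condition on quadratic forms (Theorem~\ref{thm:nec}); and 4) the limits of $Z$- and PLR statistics, with a rescaling of the latter that is computed from the fit alone (Theorem~\ref{thm:inf}).

The condition on quadratic forms is the one that characterises the Marchenko--Pastur law for all projections of a random vector \citep{Y}. It offers no independent coordinates to exchange for normal ones. Instead, we write the estimation error as a martingale over the observations. The quadratic variation of a prediction is then a quadratic form in the new covariate vector, so the condition yields a central limit theorem (Lemma~\ref{lem:mart}). A uniform bound on the curvature of the log-likelihood, valid for all $\kappa<1$ (Lemma~\ref{lem:curv}), lets us dispense with a strongly convex penalty. All proofs are in the Supplementary Material that follows Section~\ref{sec:conc}.

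\section{Maximum Diaconis--Ylvisaker prior penalized likelihood}

Given a shrinkage parameter $\alpha\in(0,1]$ and a prior mode $\beta_P$, define the pseudo-response $y^*=\alpha y+(1-\alpha)\zeta'(x^\top\beta_P)$. The MDYPL estimator maximises
\[
\ell^*(\beta)=\sum_{i=1}^n\{y_i^*x_i^\top\beta-\zeta(x_i^\top\beta)\},
\]
and $\alpha=1$ gives ML. If there is no unique maximiser, we set $\bdy=0$. The PLR statistic for a set $I$ of coefficients is $\Lambda_I=\sup_\beta\ell^*(\beta)-\sup_{\beta:\beta_I=0}\ell^*(\beta)$. An intercept is a covariate that equals one.

\section{Asymptotic behaviour of the MDYPL estimator}

\subsection{Preamble}

The law of $x$ and the vectors $\beta_0,\beta_P$ may depend on $n$, while $\alpha$ is fixed. Let $\Sigma=\E[xx^\top]$ be nonsingular, and write $z=\Sigma^{-1/2}x$ and $\|\beta\|_\Sigma^2=\beta^\top\Sigma\beta$. We do not require $\E x=0$. For matrices, $\|\cdot\|$ is the operator norm. We assume the following.
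\begin{enumerate}
\item[(A1)] \emph{Proportional regime and bounded signal}: $p/n\to\kappa\in(0,1)$ and $\|\beta_0\|_\Sigma+\|\beta_P\|_\Sigma=O(1)$.
\item[(A2)] \emph{Small-ball condition}: there is $c_0>0$ with $\E|v^\top z|\ge c_0$ for all $n$ and all unit vectors $v$.
\item[(A3)] \emph{Weak concentration of quadratic forms}: $\varepsilon_n=p^{-1}\sup_{\|A\|\le1}\E|z^\top Az-\tr A|\to0$.
\end{enumerate}
By H\"older's inequality, (A2) follows from
\begin{equation}\label{eq:mom}
\sup_n\sup_{\|v\|=1}\E|v^\top z|^{q}<\infty\quad\text{for some }q>2.
\end{equation}
Some such condition is needed. One covariate that is nonzero with probability $n^{-2}$ leaves (A3) intact, but produces a zero column in the model matrix. Assumption (A3) holds for standardised independent entries under the Lindeberg condition, for centred log-concave vectors, and for many weakly dependent sequences; see \citet{Y}.

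\subsection{Aggregate behaviour}

Let $G\sim\mathrm N(0,1)$ be independent of $(x,y)$, and let $\prox_{b\zeta}(u)$ minimise $b\zeta(t)+(t-u)^2/2$. For $(\beta,b,\sigma)\in\Rr^p\times(0,\infty)^2$, put
\[
\eta=\prox_{b\zeta}\bigl(x^\top\beta+\sqrt\kappa\,\sigma G+by^*\bigr),\qquad R=y^*-\zeta'(\eta).
\]
The state equations are
\begin{equation}\label{eq:state}
\E[xR]=0,\qquad \E\frac1{1+b\zeta''(\eta)}=1-\kappa,\qquad b^2\E[R^2]=\kappa^2\sigma^2 .
\end{equation}
Let $\tau_j^2=1/(\Sigma^{-1})_{jj}$ and $T=\mathrm{diag}(\tau_1,\ldots,\tau_p)$.

\begin{theorem}\label{thm:main}
Consider model \eqref{eq:model} under (A1)--(A3), with $\alpha\in(0,1)$.
\begin{enumerate}
\item[(a)] Equations \eqref{eq:state} have exactly one solution $(\beta_*,b_n,\sigma_n)$. The sequences $\|\beta_*\|_\Sigma$, $b_n$, $1/b_n$, $\sigma_n$ and $1/\sigma_n$ are bounded.
\item[(b)] With probability tending to one, $\ell^*$ has a unique maximiser. For deterministic $u$ with $\|u\|_\Sigma=1$,
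\[
\|\bdy-\beta_*\|_\Sigma^2-\kappa\sigma_n^2\pto0,\qquad u^\top\Sigma(\bdy-\beta_*)\pto0 .
\]
\item[(c)] Suppose that $\|T\Sigma^{-1}T\|=O(1)$. Let $\psi_1,\ldots,\psi_p$, which may depend on $n$, satisfy $|\psi_j(t)-\psi_j(t')|\le(a_j+K|t|+K|t'|)|t-t'|$, with $K$ fixed and $\sum_ja_j^2=O(p)$. Then
\[
\frac1p\sum_{j=1}^p\Bigl\{\psi_j\bigl(\sqrt n\,\tau_j(\bdy_j-\beta_{*,j})\bigr)-\E\psi_j(\sigma_nG)\Bigr\}\pto0 .
\]
\item[(d)] Under \eqref{eq:mom}, the limits in (b) and (c) hold almost surely.
\end{enumerate}
The same conclusions hold for $\alpha=1$ and large $n$, provided that \eqref{eq:state} has solutions with $\|\beta_*\|_\Sigma+\sigma_n=O(1)$.
\end{theorem}

The condition in (c) is weaker than the bounded condition number in \citet[Theorem~3.2]{SK}, because $\|T\Sigma^{-1}T\|\le\lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)$. For instance, it admits equicorrelated covariates with a fixed positive correlation. The theorem also allows signals that are concentrated on a few non-normal covariates.

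\subsection{Scalar state equations and inclusion of an intercept}

Let $\beta_P=0$, $x=(1,\tilde x^\top)^\top$ with $\E\tilde x=0$, and $\beta_0=(\iota_0,\tilde\beta_0^\top)^\top$ with $\iota_0$ fixed. Write $U=\tilde x^\top\tilde\beta_0=\tilde z^\top\theta_0$, where $\tilde z$ is the whitened $\tilde x$, and suppose that $\E U^2\to\gamma^2\in(0,\infty)$. The following approximate Stein identity reduces \eqref{eq:state} to scalar equations.
\begin{enumerate}
\item[(A4)] $\|\E[\tilde z\phi(U)]-\theta_0\E\phi'(U)\|\to0$ for every bounded $\phi$ with a bounded Lipschitz derivative.
\end{enumerate}
Take $Z\sim\mathrm N(0,1)$, $\Pr(y=1\mid Z)=\zeta'(\iota_0+\gamma Z)$, and define $\eta$ and $R$ with $\iota+\mu\gamma Z$ in place of $x^\top\beta$. The scalar equations in $(\iota,\mu,b,\sigma)$ are
\begin{equation}\label{eq:scalar}
\E R=0,\qquad\E[ZR]=0,\qquad \E\frac1{1+b\zeta''(\eta)}=1-\kappa,\qquad b^2\E[R^2]=\kappa^2\sigma^2 .
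\end{equation}
For the model without an intercept, take $x=\tilde x$ and $\iota=\iota_0=0$, and omit the first equation. Averaging over $y$ and using $\zeta'(-t)=1-\zeta'(t)$ gives the systems in \citet[Sections~3.2 and~6]{SK}.

\begin{corollary}\label{cor:scalar}
For $\alpha\in(0,1)$, equations \eqref{eq:scalar} have a unique solution $(\iota_*,\mu_*,b_*,\sigma_*)$. For $\alpha=1$, assume that they have a solution. Under (A1)--(A4), $(b_n,\sigma_n)\to(b_*,\sigma_*)$, and Theorem~\ref{thm:main}(b)--(d) hold with $\beta_*$ replaced by $(\iota_*,\mu_*\tilde\beta_0^\top)^\top$. In particular, the fitted intercept converges to $\iota_*$.

Assumptions (A2)--(A4) hold if $\tilde x$ is normal. They also hold if $\tilde x=L\xi$, where $L$ is invertible, $\|L^\top\tilde\beta_0\|_\infty\to0$, and $\xi$ has independent standardised entries with uniformly integrable squares.
\end{corollary}

The hypothesis on $\beta_0$ in \eqref{eq:SK} implies $\|\beta_0\|_\infty=o(\sqrt n)$. Taking $\psi_j=\psi(\cdot,\beta_{0,j})$ therefore gives \eqref{eq:SK} whenever the entries of $\sqrt n\,x$ are independent copies of a fixed standardised variable. The convergence is in probability, and is almost sure if that variable has a moment of order above two. For $\alpha=1$ without an intercept, \eqref{eq:scalar} has a solution throughout the region below the phase transition curve \citep{KB}. So the aggregate theory of \citet{SC} is universal on that whole region.

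\subsection{Necessity of the condition on quadratic forms}

Consider vectors $z\in\Rr^p$, $p\ge1$, with $\E[zz^\top]=I_p$. A \emph{submodel} has covariates $Cz$, where $C$ is $q\times p$, $CC^\top=I_q$ and $\liminf q/p>0$. Fit it to $n=\lfloor q/\kappa\rfloor$ observations with $\beta_0=\beta_P=0$. Let $\sigma_0(\alpha,\kappa)$ be the value of $\sigma_n$ for normal covariates in this setting.

\begin{theorem}\label{thm:nec}
Suppose that $z$ satisfies (A2). Then (A3) holds if and only if $\|\bdy\|^2\pto\kappa\sigma_0^2(\alpha,\kappa)$ for every submodel and all $\alpha,\kappa\in(0,1)$.
\end{theorem}

Thus sub-Gaussian tails are neither necessary nor sufficient. For example, a standard normal vector multiplied by an independent scalar, whose square is $1/2$ or $3/2$ with equal probability, is sub-Gaussian and violates (A3).

\subsection{Inference}

Let $I$ have fixed size $k$, and let $Bx_{-I}$ be the population least squares projection of $x_I$ on the other covariates. Put $\Omega=\{(\Sigma^{-1})_{II}\}^{-1}$ and $e=\Omega^{-1/2}(x_I-Bx_{-I})$.
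\begin{enumerate}
\item[(A5)] $\E[e\mid x_{-I}]=0$ and $\E[ee^\top\mid x_{-I}]=I_k$, and the conditional laws of $\|e\|^2$ are uniformly integrable over $n$ and $x_{-I}$.
\end{enumerate}
This holds for any set of slopes when $\tilde x$ is normal with arbitrary covariance, or has independent entries whose standardised squares are uniformly integrable. It places no restriction on the law of $x_{-I}$.

Let $w_i=\zeta''(x_i^\top\bdy)$, and let $h_i=w_ix_i^\top(\sum_lw_lx_lx_l^\top)^{-1}x_i$ be the hat values. With $R$ evaluated at the solution of \eqref{eq:state}, define
\[
\hat s^2=\frac1n\sum_i\{y_i^*-\zeta'(x_i^\top\bdy)\}^2,\qquad
\hat d=\frac1n\sum_iw_i(1-h_i),\qquad
\mu_n=\frac{b_n}\kappa\E\bigl[R\{y-\zeta'(x^\top\beta_0)\}\bigr].
\]

\begin{theorem}\label{thm:inf}
Under the assumptions of Theorem~\ref{thm:main}(b), including its version for $\alpha=1$,
\begin{equation}\label{eq:est}
\hat d-\kappa/b_n\pto0,\qquad \hat s^2-\kappa^2\sigma_n^2/b_n^2\pto0 .
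\end{equation}
Suppose also that (A5) holds, $\beta_{P,I}=0$ and $\sqrt n\,\Omega^{1/2}\beta_{0,I}=O(1)$. Then
\[
\frac{\sqrt n\,\Omega^{1/2}(\bdy_I-\mu_n\beta_{0,I})}{\sigma_n}\dto\mathrm N(0,I_k),\qquad
2\Lambda_I-\frac{\kappa}{b_n}\,n\|\Omega^{1/2}\bdy_I\|^2\pto0 .
\]
If $\beta_{0,I}=0$, then both $2\Lambda_Ib_n/(\kappa\sigma_n^2)$ and $2\Lambda_I\hat d/\hat s^2$ converge in distribution to $\chi^2_k$. In the setting of Corollary~\ref{cor:scalar}, $\mu_n\to\mu_*$.
\end{theorem}

For normal covariates, Corollary~\ref{cor:scalar} and Theorem~\ref{thm:inf} give all parts of \citet[Conjecture~6.1]{SK}. The intercept and $Z$-statistic parts were first proved by \citet{S26}. The case $\alpha=1$ gives the corresponding statements for ML with an intercept; compare \citet[Conjecture~7.1]{ZSC}. The statistics $\hat d$ and $\hat s^2$ are of the kind introduced for normal covariates by \citet{Be}. With them, the PLR test needs neither the signal strength nor a numerical solution of the state equations.

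\section{Concluding remarks}\label{sec:conc}

Within the class (A2), weak concentration of quadratic forms is exactly what is needed for the MDYPL asymptotics to hold in all submodels. Several matters remain open. We give no rates of convergence. Assumption (A2) excludes very sparse designs, for some of which the conclusions may still hold. Our inference for specified coefficients uses (A5). Finally, confidence intervals for nonzero coefficients need an estimate of $\mu_n$, which \citet{S26} provides for normal covariates and we do not provide in general.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary Material}

\section{Notation and preliminary lemmas}

Positive constants $c,C$ do not depend on $n$, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. We work with $\theta=\Sigma^{1/2}\beta$ and
\[
\ell_i(t)=\zeta(t)-y_i^*t,\qquad L_n(\theta)=n^{-1}\textstyle\sum_i\ell_i(z_i^\top\theta).
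\]
Each $\ell_i$ is 1-Lipschitz, $\ell_i(0)=\log2$, and $\ell_i(t)\ge\min(y_i^*,1-y_i^*)|t|$. Since $|\zeta'''|\le\zeta''\le1/4$,
\begin{equation}\label{eq:sc}
e^{-|d|}\le\zeta''(t+d)/\zeta''(t)\le e^{|d|}.
\end{equation}
As a function of $(u,b)$, let $R$ be the root of $R=y^*-\zeta'(u+bR)$. Then $\eta=u+bR=\prox_{b\zeta}(u+by^*)$. Put $D=\zeta''(\eta)/\{1+b\zeta''(\eta)\}$. We have $|R|\le1$, $\partial_uR=-D$ and $\partial_bR=-DR$, and all derivatives of $R$ are bounded for bounded $b$.

We call $\phi(t)=\phi_n(x,y,t)$ \emph{smooth} if it and its first five derivatives in $t$ are uniformly bounded. We write $\phi_i(t)=\phi_n(x_i,y_i,t)$.

If $\E[zz^\top]\preceq I$, Bessel's inequality gives $\|\E[zh]\|\le\|h\|_2$. Let $\epsilon_i$ denote independent random signs. For 1-Lipschitz $\varphi$, symmetrisation and contraction \citep{LT} give
\begin{equation}\label{eq:sym}
\E\sup_{v\in\mathcal T}\frac1N\sum_{i=1}^N\{\varphi(z_i^\top v)-\E\varphi(z^\top v)\}\le\frac2N\E\sup_{v\in\mathcal T}\sum_{i=1}^N\epsilon_iz_i^\top v .
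\end{equation}
In particular, $\Gamma=\sup_{\|v\|=1}n^{-1}\sum_i|z_i^\top v|$ has $\E\Gamma\le1+2\sqrt{p/n}\le3$ for large $n$.

\begin{lemma}\label{lem:quad}
Let $\E[zz^\top]\preceq I_p$, with $\varepsilon_n$ as in (A3).
\begin{enumerate}
\item[(i)] If $h$ is a random variable with $|h|\le1$, then $\|\E[h(zz^\top-I)]\|_F^2\le2\varepsilon_np$.
\item[(ii)] For deterministic vectors $a_k$, $\;\E\max_k(a_k^\top z)^2\le\max_k\|a_k\|^2+3(\varepsilon_np\sum_k\|a_k\|^4)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $A$ in (i) has $\|A\|\le2$ and $\|A\|_F^2=\E[h(z^\top Az-\tr A)]$, which proves (i).

For (ii), split the eigenvalues of a symmetric $A$ according to whether their modulus exceeds $K$. This gives $\E|z^\top Az-\tr A|\le\varepsilon_npK+2\|A\|_F^2/K$, and optimising over $K$ gives the bound $3(\varepsilon_np)^{1/2}\|A\|_F$. Apply it to $A=\sum_k\epsilon_ka_ka_k^\top$, for which $\E\|A\|_F^2=\sum_k\|a_k\|^4$. Finally use $\E_\epsilon|\sum_k\epsilon_kc_k|\ge\max_k|c_k|$ with $c_k=(a_k^\top z)^2-\|a_k\|^2$.
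\end{proof}

The next lemma uses the self-concordance bound of \citet{Ba}.

\begin{lemma}\label{lem:newton}
Let $f(\theta)=\sum_k\ell_k(z_k^\top\theta+u_k)+\nu\|\theta\|^2/2$ with $\nu\ge0$. Suppose that $z_k^\top\tilde\theta+u_k=\eta_k+\delta_k$ with $|\delta_k|\le1/2$, and that $\sum_kz_k\{y_k^*-\zeta'(\eta_k)-\zeta''(\eta_k)\delta_k\}=\nu\tilde\theta$. Then, for all $\theta$,
\[
f(\theta)\ge f(\tilde\theta)+\frac\nu2\|\theta-\tilde\theta\|^2-2\sum_k\zeta''(\eta_k)\delta_k^4 .
\]
\end{lemma}

\begin{proof}
Let $\tilde w_k=\zeta''(\eta_k+\delta_k)$. By Taylor's theorem and \eqref{eq:sc}, $\nabla f(\tilde\theta)=\sum_kg_kz_k$ with $|g_k|\le\tilde w_k\delta_k^2$. With $d_k=|z_k^\top(\theta-\tilde\theta)|$, integrating \eqref{eq:sc} twice gives
\[
f(\theta)-f(\tilde\theta)\ge\frac\nu2\|\theta-\tilde\theta\|^2+\sum_k\tilde w_k(e^{-d_k}-1+d_k-\delta_k^2d_k).
\]
For $0\le a<1$, the minimum of $e^{-d}-1+d-ad$ is $-a-(1-a)\log(1-a)\ge-a^2$. Also $\tilde w_k\le2\zeta''(\eta_k)$.
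\end{proof}

\begin{lemma}\label{lem:conc}
Let $\E[zz^\top]\preceq I$ and $\lambda\ge0$, and let $\bar\theta$ minimise $f=L_n+\lambda\|\cdot\|^2/2$ over a centred ball of fixed radius. Let $\Psi(\theta)=\Psi_0(\theta)+n^{-1}\sum_i\phi_i(z_i^\top\theta)$, where $\phi$ is smooth and $\Psi_0$ is deterministic and $C$-Lipschitz on the ball. If $f$ is $c$-strongly convex on the ball with probability tending to one, then $\Psi(\bar\theta)$ minus its median tends to zero in probability. The convergence is almost sure if the exceptional probabilities are summable, $\phi=0$ and \eqref{eq:mom} holds.
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $M(s)$ be the minimum of $f+s\Psi$ over the ball. The Lipschitz constant $K$ of $\Psi$ is at most $C(1+\Gamma)$, and at most $C$ if $\phi=0$. For $s>0$, strong convexity gives
\[
0\le\Psi(\bar\theta)-\{M(s)-M(0)\}/s\le sK^2/(2c).
\]
Let $M_i(s)$ and $\theta_i$ be the minimum and a minimiser when the $i$th summands are deleted. As $\ell_i\ge0$, we have $|M(s)-M_i(s)|\le(C+|z_i^\top\theta_i|)/n$, and $\theta_i$ is independent of $z_i$. Hence the Doob martingale differences of $M(s)$ are $O(1/n)$ in $L^q$, where $q=2$ or $q$ is as in \eqref{eq:mom}. By Burkholder's inequality, $\E|M(s)-\E M(s)|^q=O(n^{-q/2})$, which is summable if $q>2$. So $\Psi(\bar\theta)$ is within $sK^2/(2c)+o(1)$ of a deterministic number. Let $n\to\infty$ and then $s\to0$.
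\end{proof}

\section{The state equations}

Write $m=\Sigma^{1/2}\beta$, $\rho=\sqrt\kappa\sigma$ and $\omega=(m,\rho)$, and evaluate $R,\eta,D$ at $u=z^\top m+\rho G$. For $\lambda\in[0,1]$ consider
\begin{equation}\label{eq:sys}
\E[zR]=\lambda m,\qquad b(\E D+\lambda)=\kappa,\qquad b^2\E[R^2]=\kappa\rho^2 .
\end{equation}
For $\lambda=0$ this is \eqref{eq:state}. A \emph{$\delta$-solution} satisfies each equation up to an error of norm at most $\delta$. In this section the dimension of $z$ is arbitrary and (A3) is not used. Constants depend only on $\alpha$, $\kappa$, $c_0$, the bound in (A1) and, where relevant, $M$.

\begin{lemma}\label{lem:state}
\begin{enumerate}
\item[(i)] System \eqref{eq:sys} has at most one solution. It has one if $\lambda>0$ or $\alpha<1$, and $\|\omega\|\le C$ if $\alpha<1$. At a solution with $\|\omega\|\le M$, both $b$ and $\rho$ lie in $[c_M,C_M]$.
\item[(ii)] For all $M,\epsilon>0$ there is $\delta>0$, independent of $\lambda$, such that every $\delta$-solution with $\|\omega\|,b\le M$ is within $\epsilon$ of a solution.
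\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: elimination of $b$.} Put $s=\|R\|_2$. We have $|R|\ge|y^*-\zeta'(u)|/(1+b/4)$ and $\|y^*-\zeta'(u)\|_2^2\ge\alpha^2\E\zeta''(x^\top\beta_0)\ge c$. Also $\partial_b(bR)=R/\{1+b\zeta''(\eta)\}$. Therefore
\begin{equation}\label{eq:sb}
s\ge\frac{c}{1+b/4},\qquad\partial_b\log(b^2s^2)\ge\frac2{b(1+b/4)} .
\end{equation}
As $b$ runs from $0$ to $\infty$, $b^2s^2$ increases from $0$ to $\E(\logit y^*-u)^2\in[\rho^2,\infty]$. So, for $\rho>0$, the third equation has a unique root $b(\omega)$, which we use in Steps 2--4. With $V=R/s$ we then have $\eta=z^\top m+\rho(G+\sqrt\kappa V)$. Define
\[
g(\omega)=-\bigl(\E[zR],\ \E[GR]+\sqrt\kappa s\bigr)=\bigl(-\E[zR],\ \rho(\E D-\kappa/b)\bigr),
\]
where we used $\E[GR]=-\rho\E D$. Then $\|g\|\le3$, and \eqref{eq:sys} is equivalent to $g(\omega)+\lambda\omega=0$.

\emph{Step 2: two lower bounds.} Let $A=z^\top v+t(G+\sqrt\kappa V')$, where $V'$ is any random variable with $\|V'\|_2\le1$, and let $N=\|(v,t)\|$. Then $\|A\|_2\le2N$. Let $\bar G$ be $G$ clipped at a level for which $\E[G\bar G]\ge(1+\sqrt\kappa)/2$. Then $|\E[A\bar G]|\ge|t|(1-\sqrt\kappa)/2$, so $\E|A|\ge c|t|$. By (A2), also $\E|A|\ge c_0\|v\|-2|t|$. Hence $\E|A|\ge2c_1N$ for some $c_1>0$, and by Cauchy--Schwarz,
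\begin{equation}\label{eq:L1}
\E[|A|\ind_{\mathcal B}]\ge c_1N\quad\text{whenever }\Pr(\mathcal B^c)\le c_1^2/4 .
\end{equation}
Next let $\|\omega\|\le M$, so that $\|\eta\|_2\le2M$. Choose $K=K(M)$ with $\Pr(|\eta|\le K)\ge(1+\sqrt\kappa)/2$. Then
\[
\sqrt\kappa\rho=bs\ge b|\E[GR]|=\rho\E[bD]\ge\rho\,\frac{1+\sqrt\kappa}2\,\frac{b\zeta''(K)}{1+b\zeta''(K)} .
\]
This gives $b(\omega)\le C_M$, and then $s\ge c_M$ by \eqref{eq:sb}. At a solution, the second equation gives $b\ge\kappa/2$, so $\rho=bs/\sqrt\kappa\ge c_M$.

\emph{Step 3: strong monotonicity.} For two points $\omega_1,\omega_2$, expanding $\E[(R_1-R_2)(\eta_1-\eta_2)]$ shows that $J=\{g(\omega_1)-g(\omega_2)\}^\top(\omega_1-\omega_2)$ satisfies
\[
J=\E[\{\zeta'(\eta_1)-\zeta'(\eta_2)\}(\eta_1-\eta_2)]+\frac{\sqrt\kappa}2(\rho_1s_2+\rho_2s_1)\|V_1-V_2\|_2^2 .
\]
Suppose that both points have norm at most $M$. The variable $A=\eta_1-\eta_2-\sqrt\kappa\rho_2(V_1-V_2)$ has the form in Step 2, with $(v,t)=\omega_1-\omega_2$ and $V'=V_1$. Apply \eqref{eq:L1} with $\mathcal B=\{|\eta_1|,|\eta_2|\le K\}$ for large $K=K(M)$. This gives
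\[
c_1\|\omega_1-\omega_2\|\le\{J/\zeta''(K)\}^{1/2}+\rho_2\|V_1-V_2\|_2\le C_MJ^{1/2}.
\]
So $g$ is strongly monotone on bounded sets, and solutions are unique. Moreover, $\|R_1-R_2\|_2^2\le J/4\le2\|\omega_1-\omega_2\|$. Hence $g$ and $b(\omega)=\sqrt\kappa\rho/s$ are uniformly continuous on bounded sets.

\emph{Step 4: existence.} We use a minimisation over random variables, as in \citet{BK} and \citet{KB}. With $\ell(t)=\zeta(t)-y^*t$ and $\rho\ge0$, let
\[
F(\omega)=\inf_{\|V'\|_2\le1}\E\ell\{z^\top m+\rho(G+\sqrt\kappa V')\}+\lambda\|\omega\|^2/2 .
\]
This function is continuous, $F(0)=\log2$, and $F\ge\lambda\|\omega\|^2/2$. If $\alpha<1$, then \eqref{eq:L1} with $\mathcal B=\{|x^\top\beta_P|\le K\}$ gives $F\ge c\|\omega\|$. So a minimiser exists in the cases claimed and obeys the stated bound. It has $\rho>0$, because at $\rho=0$ the choice $V'\propto y^*-\zeta'(z^\top m)$ gives a negative derivative in $\rho$. For $\rho>0$, convexity of $\ell$ and $\E[R(V'-V)]\le0$ show that the infimum is attained at $V'=V$. Holding $V$ fixed and differentiating at the minimiser gives $g(\omega)+\lambda\omega=0$.

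\emph{Step 5: stability.} Let $(\omega,b)$ be a $\delta$-solution as in (ii), with $\delta$ small. The last two equations and \eqref{eq:sb} give $b,\rho\ge c_M$, and then $|b-b(\omega)|\le C_M\delta$. Hence $\|g(\omega)+\lambda\omega\|\le C_M\delta$. Let $\omega'$ be the solution for some $\lambda'>0$. Use strong monotonicity on the part of the segment from $\omega$ to $\omega'$ within distance one of $\omega$, and monotonicity on the rest. This gives
\[
c_M\min(1,\|\omega'-\omega\|)\le\|g(\omega)+\lambda'\omega\|\le C_M(\delta+|\lambda'-\lambda|).
\]
If $\lambda>0$, take $\lambda'=\lambda$. If $\lambda=0$, take a limit point of $\omega'$ as $\lambda'\to0$; it has $\rho>0$ and is a zero of $g$. Uniform continuity of $b(\cdot)$ completes the proof.
\end{proof}

\section{A central limit theorem for predictions}

Let $\bar z=z\ind\{\|z\|^2\le n\}$. By (A3) with $A=I$, $\Pr(\|z\|^2>n)\to0$ and $\E\|z-\bar z\|^2=o(n)$. So $\bar z$ satisfies (A3), and $\E[\bar z\bar z^\top]\preceq I$. By \eqref{eq:sym},
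\begin{equation}\label{eq:trunc}
\E\sup_{\|v\|=1}\frac1n\sum_i|(z_i-\bar z_i)^\top v|\le\Pr(\|z\|^2>n)^{1/2}+2\bigl(n^{-1}\E\|z-\bar z\|^2\bigr)^{1/2}\to0 .
\end{equation}
The next lemma is a martingale analogue of the results of \citet{HL} for random projections. We write $\E_i$ for conditional expectation at time $i$, and $\E'$ for integration over $(x,y)$ only.

\begin{lemma}\label{lem:mart}
Let $\Delta_1,\ldots,\Delta_n\in\Rr^p$ be martingale differences for a filtration independent of $(x,y)$. Suppose that $\|\Delta_i\|^2\le C/n$ and $V_i=\E_{i-1}[\Delta_i\Delta_i^\top]\preceq Cn^{-2}I$. Let $\xi=\sum_i\Delta_i$, and suppose that $\|\xi\|-\rho\pto0$ for a bounded deterministic sequence $\rho\ge0$. Then, for smooth $\phi$, in $L^2$,
\[
\E'\phi(\bar z^\top\xi)-\E\phi(\rho G)\to0,\qquad
\bigl\|\E'[\bar z\phi(\bar z^\top\xi)]-\E[\bar z\phi(\rho G)]-\xi\E\phi'(\rho G)\bigr\|\to0 .
\]
\end{lemma}

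\begin{proof}
Let $\xi_k=\sum_{i\le k}\Delta_i$ and $s_k=\sum_{i\le k}\tr V_i\le C$. The martingale $\|\xi_k\|^2-s_k$ has variance $O(1/n)$, so $s_n-\rho^2\pto0$. Replacing $\Delta_i$ by $\Delta_i\ind\{s_i\le\rho^2\}$ changes $\xi$ by $o(1)$ in $L^2$ and preserves the hypotheses. We may therefore assume that $s_n\le\rho^2$.

Put $d_i=\bar z^\top\Delta_i$. Given $(x,y)$, these are martingale differences with $|d_i|\le C$ and conditional variances $\bar z^\top V_i\bar z\le C/n$. Hence $\E(\sum_id_i^2)^2\le C$. Given the $\Delta_i$, Lemma~\ref{lem:quad}(ii) shows that $\E\max_id_i^2\to0$. By Cauchy--Schwarz, $\sum_i\E|d_i|^3\to0$.

Let $u(s,t)=\E_G\phi(t+\sqrt{\rho^2-s}\,G)$, so that $u_s=-u_{tt}/2$. With derivatives evaluated at $(s_{i-1},\bar z^\top\xi_{i-1})$, and $h_i$ the value of $u_t$ there,
\begin{align*}
u(s_i,\bar z^\top\xi_i)-u(s_{i-1},\bar z^\top\xi_{i-1})
&=h_id_i+\tfrac12u_{tt}(d_i^2-\bar z^\top V_i\bar z)+\tfrac12u_{tt}(\bar z^\top V_i\bar z-\tr V_i)\\
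&\quad+O(|d_i|^3+|d_i|/n+n^{-2}).
\end{align*}
The second terms sum to a martingale with variance at most $C\sum_i\E d_i^4\to0$. By (A3), each third term is $o(1/n)$ in $L^1$, uniformly in $i$. Thus
\begin{equation}\label{eq:ito}
u(s_k,\bar z^\top\xi_k)-u(0,0)-\sum_{i\le k}h_i\bar z^\top\Delta_i\to0
\end{equation}
in $L^1$, uniformly in $k$. The left side is bounded in $L^4$ by Burkholder's inequality, so the convergence also holds in $L^2$.

Apply $\E'$ to \eqref{eq:ito}. As $\|\E'[h_i\bar z]\|\le C$, the resulting martingale has variance $O(1/n)$. Hence $\E'u(s_k,\bar z^\top\xi_k)-\E\phi(\rho G)\to0$ in $L^2$, uniformly in $k$. Since $|u(s_n,t)-\phi(t)|\le C(\rho^2-s_n)$, the first claim follows. The argument used four derivatives, so it also applies to $\phi'$. It gives $\E'h_i-\E\phi'(\rho G)\to0$ in $L^2$, uniformly in $i$.

By Lemma~\ref{lem:quad}(i), the predictable matrices $B_i=\E'[h_i\bar z\bar z^\top]-\E\phi'(\rho G)I$ therefore have $\E\|B_i\|_F^2=o(n)$, uniformly in $i$. So $\E\|\sum_iB_i\Delta_i\|^2\le Cn^{-2}\sum_i\E\|B_i\|_F^2\to0$. To obtain the second claim, multiply \eqref{eq:ito} for $k=n$ by $\bar z$, apply $\E'$ and use Bessel's inequality.
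\end{proof}

\section{The estimator with a ridge penalty}

Let $\bar L_n$ be $L_n$ with $\bar z_i$ in place of $z_i$ and the same responses. Fix $\lambda\in(0,1]$, and let $\hat\theta_\lambda$ minimise $\bar L_n+\lambda\|\cdot\|^2/2$. In this section, constants may depend on $\lambda$, $w_i=\zeta''(\bar z_i^\top\hat\theta_\lambda)$ and $H=\sum_iw_i\bar z_i\bar z_i^\top+n\lambda I$.

\begin{proposition}\label{prop:ridge}
Let $(m,\rho,b)$ solve \eqref{eq:sys}. The limits in Theorem~\ref{thm:main}(b) and (c) hold with $(\Sigma^{-1/2}\hat\theta_\lambda,\Sigma^{-1/2}m,\rho/\sqrt\kappa)$ in place of $(\bdy,\beta_*,\sigma_n)$. For smooth $\phi$,
\begin{equation}\label{eq:fit}
\frac1n\sum_i\phi_i(\bar z_i^\top\hat\theta_\lambda)-\E\phi(\eta)\pto0,\qquad
\frac1n\sum_iw_i(1-w_i\bar z_i^\top H^{-1}\bar z_i)-\E D\pto0 .
\end{equation}
\end{proposition}

\begin{proof}
We drop the bars and the subscript $\lambda$. We first define $(m,\rho,b)$ from the estimator, and then show that it is within $o(1)$ of the solution. The symbol $\approx$ means that the norm of the difference tends to zero in probability. All such differences below are bounded, so they also vanish in $L^2$. By exchangeability this is uniform in $i$.

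\emph{Step 1: leaving one observation out.} The approximation in this step follows \citet{EK}. Let $\hat\theta_i$ minimise $\sum_{k\ne i}\ell_k(z_k^\top\theta)+n\lambda\|\theta\|^2/2$, and let $H_i$ be the Hessian there. Strong convexity gives
\[
\|\hat\theta\|\le C,\qquad\|\hat\theta-\hat\theta_i\|\le C/\sqrt n,\qquad\|H^{-1}\|,\|H_i^{-1}\|\le C/n .
\]
Put $r_i=y_i^*-\zeta'(z_i^\top\hat\theta)$ and $q_i=z_i^\top H_i^{-1}z_i$. Let $\tilde r_i$ solve $\tilde r_i=y_i^*-\zeta'(z_i^\top\hat\theta_i+q_i\tilde r_i)$.

The point $\tilde\theta=\hat\theta_i+\tilde r_iH_i^{-1}z_i$ satisfies the linear equation in Lemma~\ref{lem:newton} with $\nu=n\lambda$, $\delta_i=0$ and $\delta_k=\tilde r_iz_k^\top H_i^{-1}z_i$ for $k\ne i$. The vectors $H_i^{-1}z_k$ are independent of $z_i$ and have squared norm at most $C/n$. So $\E\sum_k\delta_k^2\le C$, and $\max_k|\delta_k|\approx0$ by Lemma~\ref{lem:quad}(ii). Lemma~\ref{lem:newton} now gives
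\begin{equation}\label{eq:loo}
\sqrt n(\hat\theta-\hat\theta_i)\approx\sqrt n\,\tilde r_iH_i^{-1}z_i,\qquad r_i\approx\tilde r_i .
\end{equation}
Hence $\max_{k\ne i}|z_k^\top(\hat\theta-\hat\theta_i)|\approx0$, and \eqref{eq:sc} implies $n(H-w_iz_iz_i^\top)^{-1}\approx nH_i^{-1}$. By the Sherman--Morrison formula and (A3), for any random $A$ with $\|A\|\le C$,
\begin{equation}\label{eq:sm}
\sqrt nH^{-1}z_i\approx\frac{\sqrt nH_i^{-1}z_i}{1+w_iq_i},\qquad\tr(AH^{-1})\approx\tr(AH_i^{-1}),\qquad q_i\approx\tr H^{-1}.
\end{equation}

\emph{Step 2: the constant $b$.} Let $\chi(t)=\lambda t+n^{-1}\sum_itw_i/(1+tw_i)$, and define $b\le1/\lambda$ by $\E\chi(b)=\kappa$. Lemma~\ref{lem:conc} gives $\chi(b)\approx\kappa$. The identity $p=\tr(H^{-1}H)$ and \eqref{eq:sm} give $\chi(\tr H^{-1})\approx\kappa$. Since $\chi'\ge\lambda$, we get $q_i\approx\tr H^{-1}\approx b$.

\emph{Step 3: the first two equations.} Let $m=\E\hat\theta$ and $\rho^2=\E\|\hat\theta-m\|^2$. By Lemma~\ref{lem:conc}, $\|\hat\theta-m\|\approx\rho$. For the filtration generated by the observations,
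\[
\hat\theta-m=\sum_i(\E_i-\E_{i-1})(\hat\theta-\hat\theta_i).
\]
Put $\Delta_i=(\E_i-\E_{i-1})[\tilde r_iH_i^{-1}z_i]$. By \eqref{eq:loo} and orthogonality, $\E\|\hat\theta-m-\sum_i\Delta_i\|^2\to0$. Also $\|\Delta_i\|^2\le C/n$, and $\E_{i-1}(v^\top\Delta_i)^2\le\E_{i-1}(v^\top H_i^{-1}z_i)^2\le Cn^{-2}$ for unit $v$. So Lemma~\ref{lem:mart} applies.

By Steps 1 and 2, $z_i^\top\hat\theta\approx\prox_{b\zeta}(z_i^\top\hat\theta_i+by_i^*)$. The vector $\hat\theta_i\approx\hat\theta$ is independent of observation $i$. The maps $\theta\mapsto\E'\phi(z^\top\theta)$ and $\theta\mapsto\E'[z\phi(z^\top\theta)]$ are Lipschitz for smooth $\phi$. Let $\E^{(i)}$ integrate over observation $i$ only, and evaluate $\eta,R,D$ at $(m,\rho,b)$. Lemma~\ref{lem:mart} and Bessel's inequality then give
\begin{equation}\label{eq:cav}
\E^{(i)}\phi_i(z_i^\top\hat\theta)\approx\E\phi(\eta),\qquad\E^{(i)}[z_ir_i]\approx\E[zR]-(\hat\theta-m)\E D .
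\end{equation}
Take expectations in the score equation $n^{-1}\sum_iz_ir_i=\lambda\hat\theta$, and use $\E\chi(b)=\kappa$. This yields $\|\E[zR]-\lambda m\|\to0$ and $b(\E D+\lambda)\to\kappa$.

\emph{Step 4: a Stein identity.} Let $v_j$ be $\tau_j$ times the $j$th column of $\Sigma^{-1/2}$. These are unit vectors, and $\|\sum_jv_jv_j^\top\|=\|T\Sigma^{-1}T\|$. Let $F(\theta)=\theta-m$ or, under the hypothesis of (c),
\[
F(\theta)=n^{-1/2}\sum_jv_jf_j\{\sqrt n\,v_j^\top(\theta-m)\},
\]
where $|f_j(0)|$, $|f_j'|$ and the Lipschitz constant of $f_j'$ are at most $C$. Then $F$ is bounded on bounded sets, and its Jacobian has bounded norm. Write $A$ and $A_i$ for the Jacobian at $\hat\theta$ and $\hat\theta_i$. By \eqref{eq:loo} and Lemma~\ref{lem:quad}(ii), $\max_j\sqrt n|v_j^\top(\hat\theta-\hat\theta_i)|\approx0$. So the Jacobian is $\approx A_i$ uniformly on the segment from $\hat\theta_i$ to $\hat\theta$.

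Multiply the score equation by $F(\hat\theta)$, and use \eqref{eq:loo}--\eqref{eq:cav} and (A3):
\begin{align*}
\lambda\E[\hat\theta^\top F(\hat\theta)]&=\E[r_1z_1^\top F(\hat\theta_1)]+\E[r_1^2z_1^\top A_1H_1^{-1}z_1]+o(1)\\
&=\E[\{\lambda m-(\hat\theta-m)\E D\}^\top F(\hat\theta)]+\E[R^2]\E\tr(AH^{-1})+o(1).
\end{align*}
In the same way, $\tr A=\tr(AH^{-1}H)$ gives
\[
n^{-1}\E\tr A=\E[w_1z_1^\top AH^{-1}z_1]+\lambda\E\tr(AH^{-1})=(\E D+\lambda)\E\tr(AH^{-1})+o(1).
\]
With $\sigma^2=b^2\E[R^2]/\kappa^2$, these combine to
\begin{equation}\label{eq:stein}
\E[(\hat\theta-m)^\top F(\hat\theta)]=\sigma^2n^{-1}\E\tr A+o(1).
\end{equation}
The first choice of $F$ gives $\rho^2=\kappa\sigma^2+o(1)$, which is the third equation of \eqref{eq:sys}. Undoing the truncation changes each equation by $O(\Pr(\|z\|^2>n)^{1/2})$. By Lemma~\ref{lem:state}(ii), $(m,\rho,b)$ is within $o(1)$ of the solution. In particular, $\sigma\ge c$.

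\emph{Step 5: conclusion.} The limits in (b) and \eqref{eq:fit} follow from Lemma~\ref{lem:conc}, \eqref{eq:sm} and \eqref{eq:cav}. For (c), let $T_j=\sqrt n\,v_j^\top(\hat\theta-m)$. By \eqref{eq:stein},
\[
p^{-1}\sum_j\E[T_jf_j(T_j)-\sigma^2f_j'(T_j)]\to0 .
\]
For 1-Lipschitz $h$, the Stein equation $\sigma^2f'(t)-tf(t)=h(t)-\E h(\sigma G)$ has a solution with $f,f',f''$ uniformly bounded \citep[Lemma~2.4]{CGS}. Choosing a nearly extremal $h$ for each $j$ and $n$, we obtain couplings with standard normal $G_j$ such that $p^{-1}\sum_j\E|T_j-\sigma G_j|\to0$. The choice $f_j(t)=t$ gives $p^{-1}\sum_j\E T_j^2-\sigma^2\to0$. Now
\[
\E(T_j-\sigma G_j)^2=\E T_j^2-\sigma^2-2\sigma\E[G_j(T_j-\sigma G_j)],
\]
and truncating $G_j$ shows that the average of the right side tends to zero. By Cauchy--Schwarz, the statistic in (c) has expectation $o(1)$. It is a Lipschitz function of $\hat\theta-m$ on bounded sets, so Lemma~\ref{lem:conc} completes the proof.
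\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The next lemma combines the small-ball method \citep{KM} with the following form of the Marchenko--Pastur theorem \citep{Y}. Under (A3), if $p/N\to\kappa'\in(0,1)$, the spectral distribution of $N^{-1}\sum_{i\le N}z_iz_i^\top$ converges weakly in probability to a law supported on $[(1-\sqrt{\kappa'})^2,(1+\sqrt{\kappa'})^2]$.

\begin{lemma}\label{lem:curv}
For every $M$ and large $n$, with probability at least $1-e^{-cn}$,
\[
\nabla^2L_n(\theta)\succeq\nabla^2\bar L_n(\theta)\succeq c_MI\quad\text{for all }\|\theta\|\le M .
\]
\end{lemma}

\begin{proof}
Let $\varphi(t)=\min(|t|,1)$. By (A2) and the Paley--Zygmund inequality, $\E\varphi(z^\top v)\ge c_2>0$ for unit $v$. We first show that, for small $\delta>0$,
\[
Y=\inf_{\|v\|=1}n^{-1}\sum_i\varphi(z_i^\top v)>\delta
\]
with probability tending to one.

Put $n_1=\lceil(1+\kappa)n/2\rceil$ and $n_2=n-n_1$. There is $a>0$ such that $\sum_{i\le n_1}z_iz_i^\top$ has only $o_p(n)$ eigenvalues below $a^2n$. For $S\subset\{1,\ldots,n_1\}$ with $|S|\le\delta n$, let $E_S$ be spanned by the eigenvectors of $\sum_{i\le n_1,i\notin S}z_iz_i^\top$ with eigenvalues below $a^2n$. By interlacing, with probability tending to one, $\dim E_S\le2\delta n$ for all $S$. Condition on first $n_1$ observations for which this holds.

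Let $\mathcal T_S$ be the set of unit vectors within $\sqrt\delta/a$ of $E_S$. For this set and the last $n_2$ observations, the right side of \eqref{eq:sym} is at most
\[
2(2\delta n/n_2)^{1/2}+2a^{-1}(\delta p/n_2)^{1/2},
\]
which is below $c_2/4$ for small $\delta$. By McDiarmid's inequality, $\sum_{i>n_1}\varphi(z_i^\top v)\ge c_2n_2/2$ on $\mathcal T_S$, except with probability $\exp(-c_2^2n_2/8)$. There are at most $(e/\delta)^{\delta n}$ sets $S$. So, for small $\delta$, the bound holds for all of them with probability tending to one.

Suppose that a unit $v$ has $\sum_i\varphi(z_i^\top v)\le\delta n$, and put $S=\{i\le n_1:|z_i^\top v|>1\}$. Then $|S|\le\delta n$ and $\sum_{i\le n_1,i\notin S}(z_i^\top v)^2\le\delta n$. Hence $v\in\mathcal T_S$, which is a contradiction once $\delta n<c_2n_2/2$. This proves the claim about $Y$.

Now let $K=12M/\delta$ and
\[
Y'=\sup_{\|\theta\|\le M}n^{-1}\sum_i\bigl[\varphi(z_i^\top\theta/K)+\ind\{\|z_i\|^2>n\}\bigr].
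\]
Then $\E Y'\le\delta/4+o(1)$, and McDiarmid's inequality gives $Y-Y'\ge\delta/2$ with probability at least $1-e^{-cn}$. On that event, keep only the terms with $|z_i^\top\theta|\le K$ and $\|z_i\|^2\le n$. Cauchy--Schwarz gives $v^\top\nabla^2\bar L_n(\theta)v\ge\zeta''(K)\delta^2/4$ for unit $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Lemma~\ref{lem:state}(i). Let $(m_n,\rho_n,b_n)$ be the solution for $\lambda=0$, and fix $M\ge\sup_n(\|m_n\|+\rho_n)+2$. This solution is a $C\lambda$-solution of \eqref{eq:sys}. By Lemma~\ref{lem:state}(ii), the solution of \eqref{eq:sys} tends to it as $\lambda\to0$, uniformly in $n$. For small $\lambda$, Proposition~\ref{prop:ridge} thus gives $\|\hat\theta_\lambda\|\le M-1$ with probability tending to one.

Let $\bar\theta$ minimise $L_n$ over $\|\theta\|\le M$. By \eqref{eq:trunc}, $L_n(\hat\theta_\lambda)\le L_n(\bar\theta)+\lambda M^2/2+o_p(1)$. Lemma~\ref{lem:curv} then yields
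\begin{equation}\label{eq:close}
c_M\|\hat\theta_\lambda-\bar\theta\|^2\le\lambda M^2+o_p(1).
\end{equation}
So $\bar\theta$ is interior with probability tending to one, and it is then the unique global minimiser $\Sigma^{1/2}\bdy$. The statistics in (b) and (c) are Lipschitz in the estimator, the centre and $\sigma$ on bounded sets. Both parts follow from Proposition~\ref{prop:ridge} on letting $n\to\infty$ and then $\lambda\to0$.

For (d), Lemmas~\ref{lem:conc} and~\ref{lem:curv} make these limits almost sure for $\bar\theta$. In particular, $\|\bar\theta-m_n\|-\rho_n\to0$ almost surely. So $\bar\theta$ is eventually interior and equals $\Sigma^{1/2}\bdy$.
\end{proof}

\section{Proof of Corollary~\ref{cor:scalar}}

Equations \eqref{eq:scalar} are \eqref{eq:sys} with $\lambda=0$ and $z=(1,Z)^\top$ or $z=Z$. So Lemma~\ref{lem:state}(i) gives existence and uniqueness.

Multiplying the vector in (A4) by $\theta_0^\top$ gives $\E[U\phi(U)]-\gamma^2\E\phi'(U)\to0$. By Stein's equation, $U\dto\gamma Z$. Evaluate $R$ at $\beta=(\iota_*,\mu_*\tilde\beta_0^\top)^\top$, $b_*$ and $\sigma_*$, and let $\phi(u)=\E[R\mid U=u]$. This function is smooth and does not depend on $n$. By \eqref{eq:scalar}, $\gamma\E\phi'(\gamma Z)=\E[Z\phi(\gamma Z)]=0$. So (A4) gives $\|\E[\tilde zR]\|\to0$. The other equations hold in the limit because $U\dto\gamma Z$. By Lemma~\ref{lem:state}(ii), \eqref{eq:state} has a solution within $o(1)$ of this point, and Theorem~\ref{thm:main} applies.

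It remains to check the examples. Adding an intercept preserves (A3), since it adds terms of bounded mean to a quadratic form. It preserves (A2), since $\E|a+v^\top\tilde z|\ge\max(|a|,c_0\|v\|-|a|)$. All three assumptions are invariant under rotations, so we may take $\tilde z=\xi$ and $\theta_0=L^\top\tilde\beta_0$.

For (A2), write $\xi=\xi'+\xi''$ by centred truncation, with $|\xi_j'|\le K$ and $\E\xi_j''^2\le1/4$. For unit $v$, H\"older's inequality gives
\[
1/2\le\E[(v^\top\xi)(v^\top\xi')]\le\|v^\top\xi\|_{4/3}\|v^\top\xi'\|_4\le CK(\E|v^\top\xi|)^{1/2}.
\]
For (A3), the off-diagonal part of $\xi^\top A\xi$ has variance at most $2p$. The diagonal part differs from $\tr A$ by $o(p)$ in $L^1$, uniformly in $A$, by truncation. For (A4), uniform integrability and $\|\theta_0\|_\infty\to0$ give, uniformly in $j$,
\[
\E[\xi_j\phi(U)]=\E[\xi_j\{\phi(U)-\phi(U-\theta_{0,j}\xi_j)\}]=\theta_{0,j}\{\E\phi'(U)+o(1)\}.
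\]
For normal covariates, (A4) is an exact identity for every $\theta_0$. \qed

\section{Proof of Theorem~\ref{thm:nec}}

Here $y^*=(1+\alpha\epsilon)/2$, where $\epsilon$ is a random sign independent of $z$. For normal $z$, symmetry and uniqueness force $m=0$. At $m=0$, the variable $R$ is symmetric and independent of $z$. So the same $(0,\rho,b)$ solves the state equations for every design. Submodels inherit (A2) and (A3), and sufficiency follows from Theorem~\ref{thm:main}(b).

For necessity, fix a submodel, write $z,p$ for $Cz,q$, and put $b_0=\kappa/(1-\kappa)$.

\emph{Step 1: $\rho^2/(4\alpha^2)\to b_0$ as $\alpha\to0$.} We have $2R=\alpha\epsilon-\tanh(\eta/2)$. The state equations give $\E[R\eta]=\rho\E[GR]+b\E[R^2]=0$, so $\E[\eta\tanh(\eta/2)]\le\alpha\E|\eta|$. Since $\eta\tanh(\eta/2)\ge(|\eta|-\delta)\tanh(\delta/2)$ for all $\delta>0$, it follows that $\E|\eta|\to0$. The second state equation then gives $b\to4b_0$. Also
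\[
R=\frac{\alpha\epsilon/2-\bar w\rho G}{1+b\bar w},\qquad\bar w=\frac{\tanh(\eta/2)}{2\eta}\pto\frac14,\qquad0<\bar w\le\frac14 .
\]
The third equation becomes $\rho^2=\kappa(4\alpha^2+\rho^2)\{1+o(1)\}$, which proves the claim.

\emph{Step 2: comparison with least squares.} Fix a small $\kappa$, and let $\varphi$ be as in the proof of Lemma~\ref{lem:curv}. By \eqref{eq:sym}, McDiarmid's inequality and (A2) alone, with probability tending to one,
\begin{equation}\label{eq:small}
\min_i\inf_{\|v\|=1}n^{-1}\sum_{k\ne i}\varphi(z_k^\top v)\ge c .
\end{equation}
We work on this event. In this step, $O_p$ and $o_p$ refer to $n\to\infty$ followed by $\alpha\to0$. Let $X$ have rows $z_i^\top$, and let $\epsilon$ now be the vector of signs. Put
\[
v=\bdy/(2\alpha),\quad t=Xv,\quad u_i=\tanh(\alpha t_i)/\alpha,\quad\hat v=(X^\top X)^{-1}X^\top\epsilon,\quad a=X\hat v .
\]
The score equation is $X^\top u=X^\top\epsilon$. Multiply it by $v$, and use \eqref{eq:small} with $\tanh(rs)\ge\tanh(r)\varphi(s)$ for $r,s\ge0$. This gives $c^2\tanh(\alpha\|v\|)\le\alpha K$, where $K=(\|X^\top\epsilon\|+\max_i\|z_i\|)/n$ has $\E K^2\le4$. The same bound holds for each leave-one-out version $v_{(i)}$, so $\max_i\|v_{(i)}\|=O_p(1)$.

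By monotonicity of the gradient of the leave-one-out objective, the $i$th fitted linear predictor lies between its leave-one-out prediction and $\logit y_i^*$. Thus $|t_i|\le|z_i^\top v_{(i)}|+2$ for $\alpha\le1/2$. As $v_{(i)}$ is independent of $z_i$, we get $\|t\|^2/n=O_p(1)$.

The vector $u-a$ is orthogonal to the columns of $X$. Also $u_i(t_i-u_i)\ge0$ and $|t_i-u_i|\le\min(|t_i|,\alpha t_i^2)$. Therefore
\[
\|u-a\|^2=\sum_i(a_i-u_i)(t_i-u_i)\le\alpha^{1/2}\sum_i|a_i||t_i|^{3/2}.
\]
Since $\E[a_i^4\mid X]\le3$, H\"older's inequality gives $\|u-a\|^2/n=o_p(1)$. By \eqref{eq:small},
\[
c\|v-\hat v\|\le n^{-1}\sum_i|t_i-a_i|\le\alpha\|t\|^2/n+\|u-a\|/\sqrt n=o_p(1).
\]
As $\hat v$ does not depend on $\alpha$, the hypothesis and Step 1 give $\|\hat v\|^2\pto b_0$. Given $X$, this quantity has mean $\tr(X^\top X)^{-1}$ and variance $O(1/n)$. Hence $\tr(X^\top X)^{-1}\pto b_0$.

\emph{Step 3: concentration of $\|z\|^2$.} This step adapts an argument of \citet{Y}. Let $S=n^{-1}\sum_{k\ge2}z_kz_k^\top$ have eigenvalues $\lambda_j$. We restrict expectations to the event $S\succeq c^2I$, which is independent of $z_1$ and has probability tending to one. Put $Q=z_1^\top S^{-1}z_1/n$. By Step 2, $\E Q=n^{-1}\E\tr S^{-1}\to b_0$. The least squares leverage $Q/(1+Q)$ has mean tending to $\kappa=b_0/(1+b_0)$. The identity
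\[
\frac{b_0}{1+b_0}+\frac{Q-b_0}{(1+b_0)^2}-\frac Q{1+Q}=\frac{(Q-b_0)^2}{(1+b_0)^2(1+Q)}
\]
shows that $Q\to b_0$ in probability, and hence in $L^1$. Since $\E\tr S\le p$, Cauchy--Schwarz gives
\[
\frac1p\E\sum_j|\lambda_j^{-1}-1|\le\frac1p\Bigl\{\E\sum_j(\lambda_j+\lambda_j^{-1}-2)\;\E\sum_j\lambda_j^{-1}\Bigr\}^{1/2}\le\frac{\sqrt\kappa}{1-\kappa}+o(1).
\]
Comparing $\|z_1\|^2$ with $nQ$ yields $\limsup\E\bigl|\|z\|^2/p-1\bigr|\le(\sqrt\kappa+\kappa)/(1-\kappa)$. Now let $\kappa\to0$.

Return to the original $z$. As the submodel was arbitrary, $p^{-1}\E|z^\top Pz-\tr P|\to0$ uniformly over projections $P$ of rank at least $\delta p$. For smaller ranks this quantity is at most $2\delta$. The symmetric part of any $A$ with $\|A\|\le1$ is a difference of two convex combinations of projections, so (A3) follows. \qed

\section{Proof of Theorem~\ref{thm:inf}}

\emph{Step 1: \eqref{eq:fit} holds for $\lambda=0$ without truncation.} In this step, $o_p$ refers to $n\to\infty$ followed by $\lambda\to0$. Let $\hat\theta=\Sigma^{1/2}\bdy$. By \eqref{eq:trunc} and \eqref{eq:close}, $n^{-1}\sum_i|z_i^\top\hat\theta-\bar z_i^\top\hat\theta_\lambda|=o_p(1)$. This transfers the first limit in \eqref{eq:fit}.

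For the second, write $\sum_iw_ih_i=\tr(\mathsf H^{-1}\mathsf N)$, where $\mathsf H=n^{-1}\sum_iw_iz_iz_i^\top$ and $\mathsf N=n^{-1}\sum_iw_i^2z_iz_i^\top$. Let $\mathsf H_\lambda$ and $\mathsf N_\lambda$ be the versions for $\hat\theta_\lambda$ and $\bar z_i$, with $\lambda I$ added to the former. Both $\mathsf H-\mathsf H_\lambda$ and $\mathsf N-\mathsf N_\lambda$ have trace norm $o_p(n)$. By Lemma~\ref{lem:curv}, $\mathsf H,\mathsf H_\lambda\succeq c_MI$, so $\|\mathsf H^{-1}-\mathsf H_\lambda^{-1}\|_F^2=o_p(n)$. Moreover, $\E\|\mathsf N_\lambda\|_F^2\le n^{-2}\sum_{i,l}\E(\bar z_i^\top\bar z_l)^2\le n+p$. Hence
\[
\tr(\mathsf H^{-1}\mathsf N-\mathsf H_\lambda^{-1}\mathsf N_\lambda)=\tr\{\mathsf H^{-1}(\mathsf N-\mathsf N_\lambda)\}+\tr\{(\mathsf H^{-1}-\mathsf H_\lambda^{-1})\mathsf N_\lambda\}=o_p(n).
\]
With the state equations, this proves \eqref{eq:est}.

\emph{Step 2: the null model.} Let $z$ now denote the whitened $x_{-I}$. Write $x^\top\beta=z^\top\theta+e^\top t/\sqrt n$, where $t=\sqrt n\,\Omega^{1/2}\beta_I$. Let $(\theta_0,t_0)$ be the true value, and let $P_0$ be the law with parameter $(\theta_0,0)$.

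The responses under the two laws can be coupled to differ with probability $O(n^{-1/2})$. By Lemma~\ref{lem:state}(ii), the state equations under $P_0$ have a solution within $o(1)$ of the original one. Under $P_0$ and for $\lambda>0$, (A5) shows that the solution for covariates $z$, padded with zeros, solves \eqref{eq:sys} for $(z,e)$. Letting $\lambda\to0$ and using Lemma~\ref{lem:state}(ii) gives the same for $\lambda=0$. So, under $P_0$, Theorem~\ref{thm:main} and Step 1 apply to the fit on $z$ alone, with the same constants up to $o(1)$.

\emph{Step 3: the profile likelihood under $P_0$.} We expand around the reduced fit, as in \citet{SCC}. Let $\hat\theta$, $r_i$, $W=\mathrm{diag}(w_i)$ and $H=X^\top WX$ refer to that fit, where $X$ has rows $z_i^\top$. Condition on all $(z_i,y_i)$. Fix $t\ne0$, and put
\[
u_i=e_i^\top t/\sqrt n,\qquad\delta=u-XH^{-1}X^\top Wu,\qquad\Pi(t)=\inf_\theta\sum_i\ell_i(z_i^\top\theta+u_i).
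\]
The vector $\sqrt n\,u/\|t\|$ has independent standardised entries with uniformly integrable squares. So it satisfies (A3) in dimension $n$, and $\max_i|u_i|\pto0$.

We have $\delta_i=u_i-\sqrt n\,a_i^\top u$ with $a_i=n^{-1/2}WXH^{-1}z_i$. By Lemma~\ref{lem:curv}, with probability tending to one, $\|a_i\|^2\le C\|z_i\|^2/n^2$ for all $i$. The sum of $\|a_i\|^2$ over $i$ with $\|z_i\|^2>n$ is then $o_p(1)$. Lemma~\ref{lem:quad}(ii) handles the remaining $i$, so $\max_i|\delta_i|\pto0$. By (A3) in dimension $n$ and Step 1, with $d=\kappa/b_n$,
\[
\sum_iw_i\delta_i^2=u^\top(W-WXH^{-1}X^\top W)u=d\|t\|^2+o_p(1).
\]
Since $X^\top r=X^\top W\delta=0$, Lemma~\ref{lem:newton} applies with $\nu=0$ at $\tilde\theta=\hat\theta-H^{-1}X^\top Wu$. It shows that $\tilde\theta$ attains $\Pi(t)$ up to $o_p(1)$. A Taylor expansion, \eqref{eq:sc} and $r^\top\delta=r^\top u$ give
\[
\Pi(t)-\Pi(0)=-t^\top S+d\|t\|^2/2+o_p(1),\qquad S=n^{-1/2}\sum_ir_ie_i=O_p(1).
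\]
Pass to a subsequence along which all bounded deterministic scalars and $t_0$ converge. The function $\Pi(t)-\Pi(0)+t^\top S$ is convex, so its pointwise convergence in probability is uniform on compact sets \citep{Po}. Hence $\hat t=\sqrt n\,\Omega^{1/2}\bdy_I$ satisfies
\begin{equation}\label{eq:wald}
\hat t=S/d+o_p(1),\qquad2\Lambda_I=d\|\hat t\|^2+o_p(1).
\end{equation}

\emph{Step 4: limits.} Let $\pi_i=\zeta'(z_i^\top\theta_0)$ and $S'=n^{-1/2}\sum_i(y_i-\pi_i)e_i$. By the conditional Lindeberg theorem and Step 1, $(S,S')$ is asymptotically centred normal under $P_0$. Its covariance blocks are $I_k$ times the limits of $\E[R^2]$, $\E[R(y-\pi)]$ and $\E[\pi(1-\pi)]$. The log-likelihood ratio of the true law to $P_0$ is $t_0^\top S'-\|t_0\|^2\E[\pi(1-\pi)]/2+o_p(1)$.

By Le Cam's first and third lemmas \citep[Chapter~6]{vdV}, the laws are contiguous, so \eqref{eq:wald} holds under the true law. Under that law, the asymptotic mean of $S$ is $t_0\E[R(y-\pi)]=d\mu_nt_0+o(1)$. Since $\E[R^2]/d^2=\sigma_n^2+o(1)$, the stated limits hold along the subsequence. Every subsequence has such a further subsequence, so they hold along the whole sequence.

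Finally, in the setting of Corollary~\ref{cor:scalar}, let $R_1,R_0$ be the values of $R$ in \eqref{eq:scalar} at $y=1,0$, and let $\pi=\zeta'(\iota_0+\gamma Z)$. For $\phi$ as in the proof of that corollary,
\[
0=\E\phi'(\gamma Z)=\E[\pi(1-\pi)(R_1-R_0)]-\mu_*\E D=\E[R(y-\pi)]-\mu_*\kappa/b_* .
\]
Hence $\mu_n\to\mu_*$. \qed

\end{document}
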